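\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{defin}{Definition}

\def\p{\mathsf{P}}
\def\E{\mathsf{E}}
\def\Q{\mathbb{Q}}
\DeclareMathOperator{\aut}{aut}

\begin{document}

\title{Logarithmic spectrum of FO logic is an interval of rationals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\alpha=a/b\in(0,1)$ be an irreducible fraction, so that $G(n,n^{-\alpha})$ violates the FO 0-1 law. We prove that $G(n,p)$ obeys the law for all $p$ with $n^ap^b\sim c\ln n$ if and only if $c>0$ is irrational or exceeds an explicit integer $c^*(\alpha)$. More generally, we decide the 0-1 law and the convergence law for all computable $p=n^{-\alpha+o(1)}$ that stay away from countably many windows of relative width $O(\ln\ln n/\ln n)$.
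\end{abstract}

\section{Introduction}\label{intro}

This paper is concerned with first order (FO) properties of the binomial random graph $G(n,p)$, $p=p(n)$. Its vertex set is $[n]$, and its edges appear independently with probability $p$. FO sentences about graphs use the predicates of adjacency and equality. An event holds \emph{a.a.s.} if its probability tends to 1.

\begin{defin}
$G(n,p)$ \emph{obeys the FO convergence law} if $\p(G(n,p)\models\varphi)$ has a limit for every FO sentence $\varphi$. It \emph{obeys the FO 0-1 law} if all these limits exist and belong to $\{0,1\}$.
\end{defin}

For constant $p$ the 0-1 law is due to Glebskii, Kogan, Liogon'kii and Talanov~\cite{GKLT} and to Fagin~\cite{Fagin}. For sparse graphs the answer has an arithmetic nature.

\begin{theorem}[S. Shelah, J. Spencer, 1988, \cite{SS}]\label{th:SS}
Let $\alpha\in(0,1)$. Then $G(n,n^{-\alpha})$ obeys the FO 0-1 law if and only if $\alpha$ is irrational.
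\end{theorem}

The exponents at which a given sentence violates the law form its \emph{spectrum}. Spencer~\cite{Sinf} studied sentences with infinite spectra, and Zhukovskii~\cite{Zh} found one of quantifier depth 5. Yarovikov and Zhukovskii~\cite{YZ} proved that depth 4 is not enough.

Behind the study of spectra lies the question in the title of the paper of \L uczak and Spencer~\cite{LS}: when does the zero-one law hold? It is understood for $p\le n^{-1+o(1)}$, for $\min\{p,1-p\}=n^{-o(1)}$, and for $p=n^{-\alpha+o(1)}$ with irrational $\alpha$ (see~\cite{LS,SS,Sbook}). The difficult range consists of the neighbourhoods of rational exponents. Throughout the paper we fix an irreducible fraction $\alpha=a/b\in(0,1)$ and assume that
$$
p=n^{-\alpha+o(1)},\qquad\text{that is,}\qquad \mu:=n^ap^b=n^{o(1)}.
$$

Shelah and Spencer~\cite{SS} disproved the convergence law for $\mu=1$ and, when $\alpha=1/7$, in a range of $\mu$ that stops short of $\ln n$. \L uczak and Spencer~\cite{LS} showed that the 0-1 law is restored when $\mu$ grows fast enough. They also showed that no computable $p=n^{-1/7+o(1)}$ below $n^{-1/7}$ obeys it. In between lies the scale $\mu=\Theta(\ln n)$, which contains the sharp thresholds of extension statements~\cite{Sext}, such as the property of having diameter 2. To our knowledge, the validity of the law across this scale has not been determined for any $\alpha$.

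\begin{defin}
The \emph{logarithmic spectrum} at $\alpha$ is the set of all $c>0$ such that $G(n,p)$ violates the FO 0-1 law for some $p$ with $\mu\sim c\ln n$.
\end{defin}

To describe this set we need one constant. A \emph{rooted graph} is a graph with a set of distinguished vertices, called roots, which are pairwise non-adjacent and not isolated. For a set $Z$ of non-roots, let $e(Z)$ be the number of edges spanned by $Z$ together with the roots. A rooted graph is \emph{neutral} if $|Z|-\alpha e(Z)$ vanishes for the (non-empty) set of all non-roots and is positive for each of its non-empty proper subsets. Such a graph has $ma$ non-roots and $mb$ edges for an integer $m$, its \emph{order}. Let $r(H)$ be the number of roots of $H$, and let $\aut(H)$ be the number of its automorphisms that fix every root. Put
$$
c^*=c^*(\alpha)=\max\{r(H)\aut(H):\ H\text{ is neutral of order }1\}.
$$
For example, $c^*(1/b)=b$ and $c^*(3/5)=4$. Our main result shows that the dichotomy of Theorem~\ref{th:SS} reappears at every rational exponent.

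\begin{theorem}\label{th:main}
The logarithmic spectrum at $\alpha$ equals $\Q\cap(0,c^*]$.
\end{theorem}

For instance, $G(n,\sqrt{c\ln n/n})$ obeys the 0-1 law for every irrational $c>0$. We derive Theorem~\ref{th:main} from more precise statements. For real $q$ put
$$
\xi_q=\frac{\mu-q\ln n}{\ln\ln n},
$$
and consider five conditions:
\begin{enumerate}[label=(\Alph*)]
\item $\mu/\ln n\to c\in(0,c^*)$, and $c$ is irrational;
\item $\mu/\ln n\to c\in\Q\cap(0,c^*]$, and $\xi_c\to-\infty$;
\item $\xi_{c^*}\to+\infty$;
\item $\mu/\ln n\to c=0$;
\item $\mu/\ln n\to c\in\Q\cap(0,c^*)$, and $\xi_c\to+\infty$.
\end{enumerate}

\begin{theorem}\label{th:law}
Under each of {\rm(A), (B), (C)}, $G(n,p)$ obeys the FO 0-1 law.
\end{theorem}

\begin{theorem}\label{th:thr}
For every $q\in\Q\cap(0,c^*]$ there is a FO sentence $\chi_q$ that is a.a.s.\ true if $\xi_q\to-\infty$ and a.a.s.\ false if $\xi_q\to+\infty$.
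\end{theorem}

We call $p$ \emph{computable} if an algorithm finds $p(n)$ to any given accuracy.

\begin{theorem}\label{th:nonconv}
Let $p_-\le p\le p_+$, where $p_-$ and $p_+$ are computable and either both satisfy {\rm(D)} or both satisfy {\rm(E)} with the same $c$. Then, for some FO sentence $\varphi$, the sequence $\p(G(n,p)\models\varphi)$ has upper limit $1$ and lower limit $0$.
\end{theorem}

In particular, the convergence law fails for $p\sim\gamma n^{-\alpha}(\ln n)^\beta$ whenever $\gamma>0$ and $\beta<1/b$. Together, the three theorems give the following classification.

\begin{corollary}
Let $p=n^{-\alpha+o(1)}$ be computable, and let $|\xi_q|\to\infty$ for every $q\in\Q\cap(0,c^*]$. Then the following are equivalent: $G(n,p)$ obeys the FO 0-1 law; it obeys the FO convergence law; one of {\rm(A), (B), (C)} holds.
\end{corollary}

Cases (C) and (D) overlap with the results of \cite{LS,SS} recalled above. The main new cases are (A), (B) and (E).

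The reason for the dichotomy is as follows. If $\mu\sim c\ln n$, then a given tuple has no extension to a neutral graph $H$ of order 1 with probability $n^{-c/\aut(H)+o(1)}$. Such tuples, which we call holes, behave like the edges of a sparse random hypergraph, and $c$ becomes a second exponent. Demin and Zhukovskii~\cite{DZ} used a similar change of scale to transfer failures of the 0-1 law to hypergraphs of density $\Theta(\ln n/n)$. Here the holes are dependent decreasing functions of the very graph in which they live, so the usual extension theorems do not apply. We replace them with a short recursion based on adding vertices (Lemma~\ref{lem:lower}).

The use of generic extensions and closed sets follows \cite{SS} and Baldwin and Shelah~\cite{BS}. The moment bound in Lemma~\ref{lem:upper} is in the style of~\cite{JOR}, and the even spreading of edges in Claim~\ref{cl:neutral} comes from~\cite{RV}. The idea of diagonalising against a computable $p$ is from~\cite{LS}.

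Section~\ref{known} collects standard tools. Section~\ref{new} introduces configurations that may contain holes. In Section~\ref{lemmas} we prove three lemmas about their occurrences, and in Section~\ref{proofs} we deduce the theorems.

\section{Known definitions and statements}\label{known}

\subsection{Correlation inequalities}

\begin{theorem}[T. Harris; S. Janson; see \cite{AS}]\label{th:janson}
Let the elements of a finite set be chosen independently at random. Let $E_1,\dots,E_t$ be subsets of this set, and let $I_j$ be the event that all elements of $E_j$ are chosen. Then
$$
\prod_j(1-\p(I_j))\le\p(\text{no $I_j$ occurs})\le\exp\Bigl(-\sum_j\p(I_j)+\Delta\Bigr),
$$
where $\Delta$ is the sum of $\p(I_j\cap I_l)$ over all $j<l$ with $E_j\cap E_l\ne\varnothing$.
\end{theorem}

An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $n^{-\omega(1)}$.

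\subsection{Ultraproducts}

We use the following facts (see~\cite{CK}). Let $M$ be the ultraproduct of graphs $G_1,G_2,\dots$ over a non-principal ultrafilter. A FO formula holds in $M$ exactly when it holds in almost all $G_i$, in the sense of the ultrafilter. Moreover, $M$ is \emph{$\aleph_1$-saturated}: a countable set of formulas with parameters has a common solution provided that each finite subset has one. In particular, infinite definable sets are uncountable.

Two graphs satisfy the same FO sentences if there is a non-empty family of partial isomorphisms between them with the \emph{back-and-forth property}. This means that every member extends, within the family, to any given vertex of either graph.

\subsection{Computations in finite graphs}

Consider Turing machines that may emit a signal at some of their steps. Trakhtenbrot's coding of initial segments of a run by finite graphs gives the following (see~\cite[Chapter 9]{Libkin}).

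\begin{theorem}\label{th:trakh}
From a machine one can compute a FO sentence $\theta$ and a FO formula $\pi(x)$ such that, for every $t\ge0$, the machine emits at least $t$ signals if and only if $\theta$ has a finite model in which exactly $t$ vertices satisfy $\pi$. Adding isolated vertices to a model of $\theta$ gives a model with the same set defined by $\pi$.
\end{theorem}

We also use Kleene's recursion theorem~\cite{Rogers}, which allows a machine to use its own description.

\section{New statements and constructions}\label{new}

\subsection{Slots and configurations}

\begin{defin}
A \emph{slot} on a non-empty set $R$ is a neutral rooted graph of order 1 with root set $R$, considered up to isomorphisms that fix $R$ pointwise. A slot is \emph{contained} in a set if $R$ is. If $R$ lies in a graph $G$, a \emph{copy} of the slot is a subgraph of $G$, not necessarily induced, that is isomorphic to it over $R$. A copy is \emph{outside} $V$ if none of its non-roots belongs to $V$.
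\end{defin}

A finite set contains only finitely many slots. In the next claim and in Lemma~\ref{lem:upper}, $N$ is any integer with $n\le N\le n+\ln^3n$, while $p=p(n)$.

\begin{claim}\label{cl:janson}
Let $V\subset[N]$, let $\Sigma$ be a set of slots contained in $V$, and suppose that $|V|,|\Sigma|\le\ln^4n$. Put $h=\sum_{\sigma\in\Sigma}1/\aut(\sigma)$. The probability that no slot of $\Sigma$ has a copy outside $V$ in $G(N,p)$ is at most $2\exp(-h\mu)$ for large $n$.
\end{claim}

\begin{proof}
The expected number of such copies is $h\mu+o(1)$. Suppose that two different potential copies share $z$ non-roots and $e'\ge1$ edges. Either $z<a$, or $z=a$ and $e'<b$. In both cases neutrality gives $z-\alpha e'>0$, and so $z-\alpha e'\ge1/b$. For fixed slots, $z$ and $e'$, such pairs contribute $O(\mu^2n^{-z}p^{-e'})\le n^{-1/b+o(1)}$ to $\Delta$. Hence $\Delta=o(1)$, and Theorem~\ref{th:janson} applies.
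\end{proof}

\begin{defin}
A \emph{configuration} $(B,A)$ consists of finite sets $A\subseteq B$, a set of edges on $B$, and a set of slots contained in $B$, called \emph{marks}. No edge or mark is contained in $A$. The elements of $A$ are the \emph{roots}.

A \emph{realisation} of $(B,A)$ in a graph $G$ is an injection $\phi\colon B\to V(G)$ that sends edges to edges, and sends each mark to a slot having no copy outside $\phi(B)$. It is a realisation \emph{over} $\iota=\phi|_A$.
\end{defin}

Being a realisation is expressible in FO logic. For $A\subseteq S\subseteq B$, we obtain a configuration $(B,S)$ by forgetting the edges and marks contained in $S$.

Let $A\subseteq S\subseteq S'\subseteq B$. Put $v=|S'\setminus S|$. Let $e$ be the number of edges contained in $S'$ but not in $S$, and let $h$ be the sum of $1/\aut(\sigma)$ over the marks $\sigma$ contained in $S'$ but not in $S$. Define
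$$
f_q(S',S)=v-\alpha e-qh,\qquad \Lambda(S',S)=n^vp^e\exp(-h\mu).
$$
Along chains of sets $f_q$ is additive and $\Lambda$ is multiplicative. For every $q$,
\begin{equation}\label{eq:Lambda}
\Lambda=n^{f_q}\mu^{e/b}(\ln n)^{-h\xi_q}.
\end{equation}
In particular, $\Lambda=n^{f_c+o(1)}$ if $\mu/\ln n\to c$ or if there are no marks.

\begin{defin}
A configuration $(B,A)$ with $B\ne A$ is
\begin{itemize}
\item \emph{ample} if $\ln\Lambda(S,A)/\ln\ln n\to+\infty$ whenever $A\subsetneq S\subseteq B$;
\item \emph{$q$-neutral} if $f_q(B,A)=0$, $f_q(S,A)>0$ whenever $A\subsetneq S\subsetneq B$, and every root lies in an edge or a mark.
\end{itemize}
\end{defin}

A neutral rooted graph is a $q$-neutral configuration for every $q$. A $q$-neutral configuration is \emph{connected}: any two of its elements are linked by a chain of edges and marks. Indeed, otherwise $f_q(B,A)$ would be a sum of two positive terms.

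\subsection{Building neutral configurations}

\begin{claim}\label{cl:neutral}
For every rational $q\in[0,c^*)$ there is a $q$-neutral configuration $\tau_q$ with at least two roots and with a non-root that lies in no mark. Moreover, $\tau_0$ is a neutral rooted graph of order $1$, and $\tau_q$ has a mark if $q>0$.
\end{claim}

\begin{proof}
For a set $Z$ of non-roots we write $f(Z)=f_q(A\cup Z,A)$.

Let $q=0$ and $d=b-a$. Take a path $y_1,\dots,y_a$. Join $y_i$ to $\lfloor id/a\rfloor-\lfloor(i-1)d/a\rfloor$ new roots, and join $y_1$ to one more new root. There are $d+1\ge2$ roots and $b$ edges. A subpath with $l$ vertices and $k$ edges to the roots has $f=\alpha(1+ld/a-k)$. If it misses $y_1$, then $k<1+ld/a$. If it contains $y_1$, then $f=\alpha(ld/a-\lfloor ld/a\rfloor)$, which is positive for $l<a$ and zero for $l=a$. Since $f$ is additive over components, the graph is neutral. In particular, $c^*\ge2$.

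Let $q>0$. Choose $H$ with $r(H)\aut(H)=c^*$ and put
$$
\beta=q/\aut(H)<r(H),\qquad j=\lfloor\beta\rfloor+1\le r(H),\qquad \eta=j-\beta\in(0,1].
$$
Let $t\ge0$ be the least integer with $w:=\eta+t(1-\alpha)\ge\alpha$. Then $w\le1$. Equality is possible only if $t=0$ and $\eta=1$, and then $j\ge2$.

A \emph{special node} has two parts. The first is a block of $j$ non-roots which, together with $r(H)-j$ new roots, carries a mark isomorphic to $H$. The second is a path of non-roots with $t$ edges that starts in the block and otherwise avoids it. The last vertex of the path is the \emph{entry} of the node. The \emph{exit} equals the entry if $w<1$, and is another vertex of the block if $w=1$.

The whole node has $f=w$. A non-empty subset not including the block spans a forest without marks, so it has $f\ge1$. A subset including the block has $f\ge\eta$, and even $f\ge\eta+1$ if it is proper and contains the entry. Consequently:
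\begin{itemize}
\item every non-empty subset of the node has $f>0$;
\item every proper subset containing the entry or the exit has $f\ge1$;
\item if $w=1$, then every proper subset containing both has $f\ge2$.
\end{itemize}
An \emph{ordinary node} is a single non-root, which is its own entry and exit. It has $f=1$.

Arrange $2L$ nodes in a ring, alternately special and ordinary, and join the exit of each node to the entry of the next. Let $w_i\in\{w,1\}$ be the value of $f$ on the $i$-th node, and let $x_i=\sum_{l\le i}(w_l-\alpha)/\alpha$. Choose $L\ge2$ so that $x_{2L}$ is an integer greater than 1. Finally, join the entry of the $i$-th node to $k_i=\lfloor x_i\rfloor-\lfloor x_{i-1}\rfloor$ new roots. The result has at least two roots, and its total value of $f$ is $\sum w_i-2L\alpha-\alpha x_{2L}=0$.

Let $Z$ be a non-empty proper set of non-roots. Call a node \emph{touched} if $Z$ contains its entry or exit. A touched node contributes at least $w_i-\alpha k_i$ to $f(Z)$, not counting the ring edges. An untouched node that meets $Z$ contributes a positive amount. If some node is untouched, then every maximal arc of touched nodes contributes, with its ring edges, at least
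$$
\alpha\Bigl(1+\sum(w_i-\alpha)/\alpha-\sum k_i\Bigr)>0,
$$
because the two sums over an arc differ by less than 1. So $f(Z)>0$.

If all nodes are touched, the same count gives $f(Z)\ge0$. Moreover, $Z$ meets some special node in a proper subset. Either this node contributes more than $w_i-\alpha k_i$, or one of its ring edges is lost. Again $f(Z)>0$.
\end{proof}

\section{Three main lemmas}\label{lemmas}

\subsection{Lemma 1}

\begin{lemma}\label{lem:upper}
Let $(B,A)$ be a configuration, and let $Y$ be the number of its realisations in $G(N,p)$ over a given injection $\iota$. Then $\E Y=O(\Lambda(B,A))$, and w.o.p.
$$
Y\le\Bigl(1+\frac2{\ln n}\Bigr)\Lambda(B,A)+(\ln n)^K\max_{A\subsetneq S\subseteq B}\Lambda(B,S),
$$
where $K$ depends only on the configuration.
\end{lemma}

\begin{proof}
Let $1\le k\le\lceil\ln^3n\rceil$, and consider injections $\phi_1,\dots,\phi_k\colon B\to[N]$ extending $\iota$. Let $V$ be the union of their images. Let $S_i$ consist of $A$ and of the elements that $\phi_i$ sends into the image of an earlier injection. The edges and marks of $(B,S_i)$ are sent by $\phi_i$ to pairs and slots that have not occurred earlier.

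If all $\phi_i$ are realisations, then these pairs are edges and these slots have no copies outside $V$. The two events are independent, since a copy outside $V$ has no edge inside $V$. By Claim~\ref{cl:janson}, the probability that all $\phi_i$ are realisations is at most $2\prod_i n^{-|B\setminus S_i|}\Lambda(B,S_i)$.

Given $S_i$ and the earlier injections, there are at most $(k|B|)^{|S_i\setminus A|}N^{|B\setminus S_i|}$ choices of $\phi_i$. Taking $k=1$, we get the bound on $\E Y$. Taking $k=\lceil\ln^3n\rceil$, we get $\E Y^k\le2Z^k$, where
$$
Z=(N/n)^{|B|}\Lambda(B,A)+(\ln n)^{O(1)}\max_{A\subsetneq S\subseteq B}\Lambda(B,S).
$$
By Markov's inequality, $\p(Y>(1+1/\ln n)Z)\le2(1+1/\ln n)^{-k}=n^{-\omega(1)}$.
\end{proof}

\subsection{Lemma 2}

\begin{lemma}\label{lem:lower}
Let $(B,A)$ be ample. Suppose that it has no marks or that $\mu=O(\ln n)$. Then w.o.p.\ $G(n,p)$ has at least $\Lambda(B,A)/\ln^3n$ realisations of $(B,A)$ over a given injection $\iota$.
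\end{lemma}

\begin{proof}
Put $v=|B\setminus A|$, $\Lambda=\Lambda(B,A)$, $T=\Lambda/\ln^3n$ and $k=\lceil\ln^2n\rceil$. For $0\le i\le k$, let $G_i$ be the subgraph of $G(n+kv,p)$ induced on $[n+iv]$. Let $Y_i$ be the number of realisations over $\iota$ in $G_i$. Fix $i<k$, let $W=V(G_{i+1})\setminus V(G_i)$, and extend $\iota$ to an injection $\phi$ with $\phi(B\setminus A)=W$. All estimates below are uniform in $i$.

\medskip\noindent\textbf{Step 1.} \emph{There is a constant $\kappa>0$ such that w.o.p.\ $G_i$ satisfies}
$$
\p(\phi\text{ is a realisation in }G_{i+1}\mid G_i)\ge\kappa n^{-v}\Lambda.
$$
Let $\sigma$ be a mark. It has a root outside $A$. Delete all such roots from $\sigma$, together with the $e_\sigma\ge1$ edges incident to them. What remains can be viewed as a configuration without marks and with root set $A$. By neutrality, each non-empty set of its non-roots has $f_0\ge1/b$. By Lemma~\ref{lem:upper}, w.o.p.\ it has at most $(1+3/\ln n)n^ap^{b-e_\sigma}$ realisations over $\iota$ in $G_i$.

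Condition on a graph $G_i$ for which this holds for all marks. Then the image of $\sigma$ has at most $(1+3/\ln n)n^ap^{b-e_\sigma}/\aut(\sigma)$ potential copies outside $\phi(B)$. Each of them needs $e_\sigma$ specified edges between $W$ and $V(G_i)\setminus\iota(A)$. By the lower bound in Theorem~\ref{th:janson}, no such copy of any mark appears with probability at least
$$
\exp\bigl(-(1+3/\ln n)(1+p)h\mu\bigr)\ge\kappa\exp(-h\mu),
$$
where $h$ is computed for $(B,A)$. The images of the edges of $(B,A)$ lie in $\phi(B)$ and meet $W$. So they are independent of this event and of $G_i$, and Step 1 follows.

\medskip\noindent\textbf{Step 2.} \emph{W.o.p.\ $Y_{i+1}\le Y_i+T$.}

A realisation in $G_{i+1}$ that avoids $W$ is also a realisation in $G_i$. To count the others, apply Lemma~\ref{lem:upper} to $(B,A\cup\{y\})$ for every $y\in B\setminus A$ and every image of $y$ in $W$. W.o.p.\ their number is at most $(\ln n)^{O(1)}\max_{S\supsetneq A}\Lambda/\Lambda(S,A)$. This is less than $T$ because $(B,A)$ is ample.

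\medskip\noindent\textbf{Step 3.} Let $P_i=\p(Y_i\le(i+1)T)$, and let $\varepsilon=n^{-\omega(1)}$ bound the failure probabilities in Steps 1 and 2. The distribution of $G_{i+1}$ is invariant under permutations fixing $\iota(A)$ pointwise, and there are at least $n^v/2$ injections extending $\iota$. Hence
\begin{align*}
(i+2)T\,P_{i+1}&\ge\E\bigl[Y_{i+1}\cdot I(Y_{i+1}\le(i+2)T)\bigr]\\
&\ge\tfrac12n^v\,\p\bigl(\phi\text{ is a realisation in }G_{i+1},\ Y_{i+1}\le(i+2)T\bigr)\\
&\ge\tfrac12n^v\bigl(\kappa n^{-v}\Lambda P_i-2\varepsilon\bigr).
\end{align*}
The last inequality uses both steps and the fact that $Y_i$ is determined by $G_i$. As $\Lambda\ge1$ for large $n$, we obtain
$$
P_i\le\frac{2(i+2)}{\kappa\ln^3n}P_{i+1}+n^{-\omega(1)}\le\frac12P_{i+1}+n^{-\omega(1)}.
$$
Therefore $P_0\le2^{-k}+n^{-\omega(1)}=n^{-\omega(1)}$.
\end{proof}

\subsection{Limit graphs}

In the rest of this section $p$ satisfies one of (A)--(E). In case (C) we put $c=c^*$; it will turn out that marks play no role there. Each of the following countably many properties holds a.a.s.
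\begin{enumerate}[label=(P\arabic*)]
\item A given configuration $(B,\varnothing)$ with $\Lambda(B,\varnothing)\to0$ has no realisation.
\item For a given configuration, the w.o.p.\ bound of Lemma~\ref{lem:upper} holds for all $\iota$. So does the bound of Lemma~\ref{lem:lower}, if that lemma applies.
\item (Cases (A)--(C) only.) For a given $K$, a given neutral rooted graph that has order $m\ge2$ or has no roots has at least $K$ copies over every placement of its roots.
\end{enumerate}
The first two follow from the lemmas. For (P3), split the vertices other than the roots into $K$ almost equal parts. The computation in Claim~\ref{cl:janson} shows that a given part contains no copy with probability $\exp(-\Omega(\mu^m))$. Since $\mu=\Omega(\ln n)$, this is $o(1)$, and it is $n^{-\omega(1)}$ if $m\ge2$.

\begin{defin}
A \emph{limit graph} is a non-principal ultraproduct of graphs $G_i$ on $n_i\to\infty$ vertices such that each of the above properties holds in all but finitely many $G_i$.
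\end{defin}

If the probability of a sentence does not tend to 0, then a diagonal choice of the $G_i$ gives a limit graph satisfying it. So a sentence that is true in all limit graphs holds a.a.s.

Fix a limit graph $M$. A \emph{hole} is a slot contained in $M$ that has only finitely many copies. The \emph{relations} of $M$ are its edges, with weight $\alpha$, and, if $c>0$, its holes $\sigma$, with weight $c/\aut(\sigma)$. For $X\subseteq M$ and finite $D\subset M$, define $f(D/X)\in[-\infty,\infty)$ as $|D\setminus X|$ minus the total weight of the relations contained in $D\cup X$ but not in $X$. Then
$$
f(D\cup D'/X)=f(D/X)+f(D'/X\cup D),
$$
and $f(D/X')\le f(D/X)$ if $X\subseteq X'$ and $D\cap X'=\varnothing$.

\begin{defin}
A set $X\subseteq M$ is \emph{strong} if $f(D/X)\ge0$ for all finite $D$. It is \emph{closed} if it is strong and contains all copies of the holes contained in it. A non-empty finite set $D$, disjoint from a finite set $F$, is \emph{rigid over} $F$ if $f(D'/F\cup(D\setminus D'))<0$ for all non-empty $D'\subseteq D$.
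\end{defin}

We will use the following construction. Suppose that $D\cap X=\varnothing$ and $f(D/X)<d$. Choose finitely many relations that witness this inequality, and regard the holes among them as marks. Add all copies of these holes, with their edges not contained in $X$. By neutrality, adding a copy does not increase $f_c$. Declaring the vertices that lie in $X$ to be roots, we get a configuration $(B',A')$ with $D\subseteq B'\setminus A'$ and $f_c(B',A')<d$. The identity map is its realisation. We call $(B',A')$ a \emph{completion} of $D$ over $X$.

\begin{claim}\label{cl:closure}
\begin{enumerate}[label=\arabic*.]
\item In case {\rm(C)} there are no holes.
\item The empty set is closed.
\item Only finitely many sets of a given size are rigid over a given finite set.
\item A set is strong if and only if it contains every set that is rigid over one of its finite subsets. Every countable set lies in a countable closed set.
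\item A realisation in $M$ sends marks to holes.
\item Consider a realisation of a $c$-neutral configuration whose roots are sent into a strong set $X$. The image $Z$ of its non-roots satisfies $Z\subseteq X$ or $Z\cap X=\varnothing$.
\end{enumerate}
\end{claim}

\begin{proof}
1. A hole $\sigma$, regarded as a mark and taken with all its copies, is a realisation of a configuration without roots for which
$$
\Lambda\le n^{r(\sigma)}\exp(-\mu/\aut(\sigma))\mu^{O(1)}\le\exp\bigl(-(\mu-c^*\ln n)/\aut(\sigma)\bigr)\mu^{O(1)}\to0.
$$
This contradicts (P1). Thus, in case (C), completions have no marks.

2. If $f(D/\varnothing)<0$, then a completion of $D$ over $\varnothing$ contradicts (P1). The empty set contains no slots.

3. Fix the size $t$ and the finite set $F$. The negative numbers of the form $v-\alpha e-ch$, where $v\le t$, $e$ and $a!\,h$ are non-negative integers, are at most $-\gamma$ for some $\gamma>0$. If there were infinitely many rigid sets of size $t$, we could add them to $F$ one at a time, each not covered by the previous ones. Every step would decrease $f(\cdot/\varnothing)$ by at least $\gamma$, contradicting item 2.

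4. If $D\not\subseteq X$ is rigid over $F\subseteq X$, then $f(D\setminus X/X)<0$. Conversely, if $X$ is not strong, then $f(D/F)<0$ for some finite $F\subseteq X$ and some $D$ disjoint from $X$. A minimal such $D$ is rigid over $F$. The second assertion follows from item 3 by adding rigid sets and copies of holes countably many times.

5. Let $\phi$ be the realisation. Each copy of the image of a mark has a non-root in $\phi(B)$. By neutrality, its vertices outside $\phi(B)$, if any, form a rigid set over $\phi(B)$. Apply item 3.

6. Otherwise neutrality and item 5 give $f(Z/X)<0$.
\end{proof}

\subsection{Lemma 3}

Let $(B,A)$ be ample, and without marks in case (C). Call a definable set of maps $B\to M$ \emph{negligible} if its size in almost all $G_i$ is bounded by a function of $n=n_i$ that is $o(\Lambda(B,A)/\ln^3n)$.

\begin{lemma}\label{lem:generic}
Let $X\subset M$ be countable and strong, and let $\iota\colon A\to X$ be an injection. There is a realisation $\phi$ of $(B,A)$ over $\iota$ that avoids any prescribed countable family of negligible sets and has the following properties, where $F=\phi(B\setminus A)$.
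\begin{enumerate}[label=\arabic*.]
\item $F\cap X=\varnothing$.
\item The relations contained in $X\cup F$ but not in $X$ are exactly the images of the edges and, if $c>0$, of the marks.
\item $X\cup F$ is strong. If $X$ is closed and $c>0$, then $X\cup F$ is closed.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $d=f_c(B,A)$, so that $\Lambda(B,A)=n^{d+o(1)}$. We add two countable families of sets to the prescribed one.

First, for $y\in B\setminus A$ and $x\in X$, take the set of realisations over $\iota$ that send $y$ to $x$. It is negligible by (P2) and ampleness, as in Step 2 of Lemma~\ref{lem:lower}.

Second, let $(B',A')$ be a configuration (without marks in case (C)) such that $A\subseteq A'$, $B\setminus A\subseteq B'\setminus A'$, and $f_c(B',S)<d$ for all $A'\subseteq S\subseteq B'$. Let $\iota'\colon A'\to X$ be an injection extending $\iota$. Take the set of restrictions to $B$ of the realisations of $(B',A')$ over $\iota'$. By (P2), its size is at most $n^{d-\gamma}$ for some $\gamma>0$, so it is negligible.

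By the lower bound in (P2), finitely many negligible sets cannot cover all realisations over $\iota$. By saturation, some realisation $\phi$ avoids all our sets. The first family gives Property 1.

We claim that
\begin{equation}\label{eq:generic}
f(D/X)\ge d\quad\text{for all finite }D\supseteq F.
\end{equation}
Otherwise, take a completion $(B',A')$ of $D\setminus X$ over $X$ with $f_c(B',A')<d$, and add $\iota(A)$ to its roots. As $X$ is strong, $f_c(S,A')\ge f(S/X)\ge0$ for all $A'\subseteq S\subseteq B'$. So $f_c(B',S)<d$ for all such $S$, and $\phi$ belongs to a set of the second family, a contradiction.

The images of the edges and marks alone give $f(F/X)\le d$. By \eqref{eq:generic}, equality holds and there are no other relations. This is Property 2. Next, $f(D/X\cup F)=f(D\cup F/X)-d\ge0$ for all finite $D$, so $X\cup F$ is strong.

Finally, let $X$ be closed and $c>0$. A hole contained in $X\cup F$ but not in $X$ is the image of a mark. So each of its copies has a non-root in $\phi(B)$, and lies in $X\cup F$ by Claim~\ref{cl:closure}(6).
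\end{proof}

\section{Proofs of the main theorems}\label{proofs}

\subsection{Proof of Theorem~\ref{th:law}}

It suffices to show that any two limit graphs $M$ and $M'$ satisfy the same sentences. An injection from a subset of $M$ to $M'$ is \emph{exact} if it preserves edges, non-edges, holes, and slots that are not holes. Let $\mathcal F$ be the family of exact bijections between countable closed sets. It contains the empty map. We prove that it has the back-and-forth property.

\begin{claim}\label{cl:finite}
Let $g\colon X\to X'$ belong to $\mathcal F$, and let $F\subset M\setminus X$ be finite. Then $g$ extends to an exact map on $X\cup F$ with a closed image.
\end{claim}

\begin{proof}
We use induction on $|F|$; the case $F=\varnothing$ is trivial. The weights of relations are bounded away from zero, and $f(F/X)\ge0$. So only finitely many relations are contained in $X\cup F$ but not in $X$.

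\medskip\noindent\textbf{Case 1.} Some non-empty $Z\subseteq F$ has $f(Z/X)=0$, and all holes contained in $X\cup Z$ are contained in $X$.

Take a minimal such $Z$. Then $X\cup Z$ is closed. The set $Z$ and its neighbours in $X$ form a neutral rooted graph $H$ with non-roots $Z$.

This graph has infinitely many copies in $M'$ over the $g$-images of its roots. If $H$ has order at least 2 or has no roots, this is (P3). Otherwise $H$ is a slot with a copy that does not lie in the closed set $X$. So it is not a hole, and neither is its image under $g$.

By saturation, one of these copies does not lie in $X'$. By Claim~\ref{cl:closure}(6), its set $Z'$ of non-roots is disjoint from $X'$. Since $f(Z'/X')\ge0$, the edges of the copy are the only relations contained in $X'\cup Z'$ but not in $X'$. Hence $X'\cup Z'$ is closed, and $g$ extends to a member of $\mathcal F$ defined on $X\cup Z$. Apply the induction hypothesis to $F\setminus Z$.

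\medskip\noindent\textbf{Case 2.} There is no such $Z$.

Form a configuration $(A\cup F,A)$ from the relations contained in $X\cup F$ but not in $X$, with the holes as marks and a finite $A\subset X$. For each non-empty $Z\subseteq F$, either $f_c(A\cup Z,A)>0$, or this number is zero and $A\cup Z$ contains a mark.

The second alternative is impossible in case (A), because $c$ is irrational, and in case (C), because there are no holes. In case (B) it gives $\Lambda(A\cup Z,A)=(\ln n)^{\omega(1)}$ by~\eqref{eq:Lambda}. Thus the configuration is ample. Lemma~\ref{lem:generic}, applied to $X'$ and $\iota=g|_A$, gives the required extension.
\end{proof}

Now let $g\colon X\to X'$ belong to $\mathcal F$ and let $x\in M$. Choose a countable closed $Y\supseteq X\cup\{x\}$, and write $Y\setminus X$ as the union of finite sets $F_1\subseteq F_2\subseteq\cdots$. Let $g_j$ be an extension of $g$ to $X\cup F_j$ given by Claim~\ref{cl:finite}. By saturation, $g$ has an extension $g'\colon Y\to M'$ with the following property: for every finite tuple $\bar y$ in $Y$, each formula true of $g_j(\bar y)$ for all large $j$ is true of $g'(\bar y)$. We check that $g'\in\mathcal F$.

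Clearly, $g'$ is injective and preserves edges and non-edges. Let $\sigma$ be a slot contained in $Y$. If it is not a hole, then, for every $K$, the slots $g_j(\sigma)$, and hence $g'(\sigma)$, have at least $K$ copies.

If $\sigma$ is a hole, then all its copies lie in $Y$, and so in the domain of $g_j$ for large $j$. The copies of the hole $g_j(\sigma)$ lie in the closed image of $g_j$. So they are exactly the images of the copies of $\sigma$. This passes to $g'$. Thus $g'$ is exact, and $g'(Y)$ contains all copies of its holes.

It remains to show that $g'(Y)$ is strong. Let $D$ be rigid over $g'(F)$, where $F\subseteq Y$ is finite. Let the formula $\psi(\bar z,\bar x)$ describe the pair $D$, $g'(F)$: it says that all vertices are distinct, and it lists the edges, the holes and their numbers of copies. Every solution $\bar z$ is rigid over $\bar x$.

Let $U$ be the union of all sets of size $|D|$ that are rigid over $F$ in $M$. By Claim~\ref{cl:closure}, $U$ is a finite subset of $Y$. For large $j$, every solution of $\psi(\bar z,g_j(F))$ lies in the strong image of $g_j$. Its preimage is rigid over $F$, so the solution lies in $g_j(U)$. This statement is FO, so it passes to $g'$, and $D\subseteq g'(U)$. By Claim~\ref{cl:closure}(4), $g'(Y)$ is strong.

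The same argument applies with $M$ and $M'$ interchanged. Theorem~\ref{th:law} is proved.

\subsection{Proof of Theorem~\ref{th:thr}}

For $q<c^*$, take $\tau_q$ from Claim~\ref{cl:neutral}. For $q=c^*$, let $\tau_q$ have no roots and no edges, and consist of $r(H)$ vertices carrying one mark $H$ with $r(H)\aut(H)=c^*$. In both cases $\tau_q$ is $q$-neutral and has a mark. Let $\chi_q$ say that $\tau_q$ has a realisation over every injective placement of its roots. By~\eqref{eq:Lambda},
\begin{equation}\label{eq:tau}
\Lambda(\tau_q)=\mu^{e/b}\exp\bigl(-h(\mu-q\ln n)\bigr),\qquad h>0.
\end{equation}

If $\xi_q\to+\infty$, then $\Lambda(\tau_q)\to0$, and $\chi_q$ is a.a.s.\ false by the first moment bound of Lemma~\ref{lem:upper}.

Let $\xi_q\to-\infty$. Then $\mu=O(\ln n)$ and $\Lambda(\tau_q)=(\ln n)^{\omega(1)}$; here we use that \eqref{eq:tau} is at least $n^{hq-o(1)}$ when $\mu<1$. Non-empty proper subsets of non-roots have $\Lambda\ge n^{f_q-o(1)}$ with $f_q>0$. So $\tau_q$ is ample, and $\chi_q$ is a.a.s.\ true by Lemma~\ref{lem:lower}.

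\subsection{Proof of Theorem~\ref{th:nonconv}}

Let $p$ satisfy (D) or (E). Let $\tau=\tau_c$ have $r\ge2$ roots, listed in a fixed order, and $s$ non-roots. Define two formulas:
\begin{itemize}
\item $S(z,\bar u)$ says that $z$ is the image of a non-root in a realisation of $\tau$ over the $r$-tuple $\bar u$;
\item $Q(z,x,\bar w)$ says that $\tau$ has a realisation over $(z,x,\bar w)$, where $\bar w$ has length $r-2$.
\end{itemize}
We write $S(\bar u)$ for the set defined by the first formula.

\begin{claim}\label{cl:pattern}
Fix $k,l\ge0$. A.a.s., for every set $O$ of $l$ vertices and all $O_1,\dots,O_k\subseteq O$, there are $\bar u$ and $\bar w$ such that $|S(\bar u)|=ks$ and the non-empty sets of the form $\{x\in O:Q(z,x,\bar w)\}$, $z\in S(\bar u)$, are exactly the non-empty sets $O_i$.
\end{claim}

\begin{proof}
The statement is FO, so we may work in a limit graph $M$. Choose a tuple $\bar w$ of distinct vertices outside $O$, and put $A=O\cup\bar w$. Build a configuration $(B,A)$ by adding, in this order:
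\begin{itemize}
\item $r$ new vertices $\bar u$;
\item sets $T_1,\dots,T_k$ of new vertices, each forming $\tau$ over $\bar u$; in $T_i$ we fix a vertex $z_i$ that lies in no mark of this copy of $\tau$;
\item for each $i$ and each $x\in O_i$, a set $T_{i,x}$ of new vertices forming $\tau$ over $(z_i,x,\bar w)$.
\end{itemize}
Call the sets $T_i$ and $T_{i,x}$ \emph{pieces}. Call $\bar u$ and all tuples $(z,x,\bar w)$ with $z\in\bigcup T_i$, $x\in O$ \emph{relevant}. If $c=0$, we also mark the slot $\tau$ on every relevant tuple; this does not affect $f_0$.

Every non-empty $Z\subseteq B\setminus A$ has $f_c(A\cup Z,A)>0$. Indeed, each piece contributes a non-negative amount, and each vertex of $Z\cap\bar u$ contributes 1. If $Z$ misses $\bar u$, then the earliest piece that meets $Z$ lacks its first root, and so contributes a positive amount. Hence $(B,A)$ is ample.

Suppose that $c>0$. Attach one more piece over a relevant tuple, and call the result $(B^+,A)$. The same positivity holds for it. By (P2), \eqref{eq:Lambda} and (E), its number of realisations over $A$ is at most
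$$
2\Lambda(B^+,A)=2\Lambda(B,A)\Lambda(\tau)=\Lambda(B,A)(\ln n)^{-\omega(1)}.
$$
So the restrictions of these realisations to $B$ form a negligible set.

Take a countable strong $X\supseteq A$. Apply Lemma~\ref{lem:generic}, avoiding these negligible sets if $c>0$, and identify $B$ with its image. The set $Y=X\cup B$ is strong. Every realisation of $\tau$ over a relevant tuple has a non-root in $B$. For $c=0$ this is due to the extra marks, and for $c>0$ to the avoided sets. By Claim~\ref{cl:closure}(6), every such realisation lies in $Y$.

Put $Y_0=X\cup\bar u$ and $Y_1=Y_0\cup\bigcup T_i$. The sets $Y_0$, $Y_0\cup T_i$, $Y_1$ and $Y_1\cup T_{i,x}$ are strong. Indeed, let $Y'$ be one of them. The set $Y$ is obtained from $Y'$ by adding pieces, so Property 2 of Lemma~\ref{lem:generic} gives $f(D\cap Y/Y')\ge0$ for every finite $D$. Hence $f(D/Y')\ge f(D\cap Y/Y')+f(D/Y)\ge0$.

\medskip\noindent\emph{Every piece is a realisation of $\tau$.} This is clear for $c=0$. Let $c>0$, and let $\sigma$ be a mark of a piece $T$ with root tuple $\rho$. No copy of $\sigma$ is outside $B$, so all copies lie in $Y$ by Claim~\ref{cl:closure}(6). The mark $\sigma$ has a root $y\in T$, and $y$ is none of the $z_i$. So all neighbours of $y$ in $Y$ belong to $T\cup\rho$. In every copy of $\sigma$, the root $y$ is adjacent to a non-root. Hence no copy is outside $T\cup\rho$.

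\medskip\noindent\emph{There are no other realisations over relevant tuples.} Let $Z\subseteq Y$ be the set of non-roots of such a realisation.

Suppose that its root tuple is $\bar u$. Then $u_1$ lies in a relation that is contained in $Z\cup\bar u$ and meets $Z$. Every relation contained in $Y$ and containing $u_1$ lies in some $T_i\cup\bar u$. So $Z$ meets some $T_i$. Claim~\ref{cl:closure}(6), applied to $Y_0$ and $Y_0\cup T_i$, gives $Z\subseteq T_i$, and therefore $Z=T_i$.

Suppose that the root tuple is $(z,x,\bar w)$. The configuration $\tau$ is connected, while no relation contained in $Y_1$ meets both $X$ and $Y_1\setminus X$. As $x\in X$ and $z\in Y_1\setminus X$, we get $Z\not\subseteq Y_1$. So $Z$ meets some $T_{i,x'}$. Claim~\ref{cl:closure}(6), applied to $Y_1$ and $Y_1\cup T_{i,x'}$, gives $Z=T_{i,x'}$. Each of $z$ and $x$ lies in a relation that is contained in $Y$ and meets $Z$. Hence $z=z_i$ and $x=x'$.

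\medskip
Thus $S(\bar u)=\bigcup T_i$. For $z\in S(\bar u)$ and $x\in O$, the formula $Q(z,x,\bar w)$ holds exactly when $z=z_i$ and $x\in O_i$ for some $i$.
\end{proof}

Given $\bar u$ and $\bar w$, join two distinct vertices $x,y$ if
$$
\exists z\,\bigl(S(z,\bar u)\wedge Q(z,x,\bar w)\wedge Q(z,y,\bar w)\bigr).
$$
We call the resulting graph \emph{coded}. Apply Claim~\ref{cl:pattern} with two-element sets $O_i$. For every fixed $k$, a.a.s.\ some $S(\bar u)$ has exactly $ks$ elements, and every graph on every set of at most $k$ vertices is induced by a coded graph.

Consider a machine, and take $\theta$ and $\pi$ from Theorem~\ref{th:trakh}. A \emph{record} is a set defined by $\pi$ in a model of $\theta$ that is induced by a coded graph on some set $S(\bar u)$. Let $\varphi$ say that there is a record $P$ such that
\begin{itemize}
\item some coded graph induces a perfect matching on $P$;
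\item there is no record $P'$ for which a coded graph induces a matching between $P\setminus P'$ and a proper subset of $P'\setminus P$.
\end{itemize}
This is a FO sentence, and it can be computed from the machine.

Suppose that the machine emits exactly $t<\infty$ signals. Then, in any finite graph, all records have at most $t$ elements. A.a.s.\ some record has exactly $t$ elements. A.a.s.\ the two conditions mean that $|P|$ is even and that no record is larger, since they concern sets of at most $2t$ vertices. Hence
\begin{equation}\label{eq:parity}
\p(G(n,p)\models\varphi)\to1\text{ for even }t,\qquad \p(G(n,p)\models\varphi)\to0\text{ for odd }t.
\end{equation}

Widening the interval $[p_-(n),p_+(n)]$ by at most $n^{-3}$, we may assume that its ends are rational and exactly computable. Every sequence between $p_-$ and $p_+$ satisfies (D), respectively (E), with the same $c$. So the convergence in~\eqref{eq:parity} is uniform over this interval.

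By the recursion theorem, there is a machine that computes its own sentence $\varphi$ and then works in stages $n=1,2,\dots$. Suppose that it has emitted $t$ signals before stage $n$. It tests whether $\p(G(n,x)\models\varphi)$, for all $x\in[p_-(n),p_+(n)]$, is greater than $1-\frac1{t+2}$ (if $t$ is even) or less than $\frac1{t+2}$ (if $t$ is odd). If so, it emits a signal. The test is effective, because this probability is a polynomial in $x$ with computable integer coefficients.

If the total number of signals were finite, then by~\eqref{eq:parity} the test would succeed at all late stages, which is absurd. So there are infinitely many signals. Along the stages at which they occur, $\p(G(n,p)\models\varphi)$ alternately approaches 1 and 0. Theorem~\ref{th:nonconv} is proved.

\subsection{Proofs of Theorem~\ref{th:main} and the Corollary}

Let $\mu\sim c\ln n$ with $c>0$. If $c>c^*$, then (C) holds. If $c<c^*$ is irrational, then (A) holds. In both cases Theorem~\ref{th:law} applies. If $c\in\Q\cap(0,c^*]$, take $\mu=c\ln n+(-1)^n\sqrt{\ln n}$. By Theorem~\ref{th:thr}, applied along even and odd $n$, the probability of $\chi_c$ has no limit. This proves Theorem~\ref{th:main}.

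For the Corollary, by Theorem~\ref{th:law} it remains to show that the convergence law implies one of (A), (B), (C). Assume that the convergence law holds. By Theorem~\ref{th:thr}, no $\xi_q$ with $q\in\Q\cap(0,c^*]$ changes sign infinitely often. So each of them tends to $+\infty$ or to $-\infty$. If (C) fails, it follows that $\mu/\ln n$ converges to some $c\in[0,c^*]$, and that one of (A), (B), (D), (E) holds. The last two are excluded by Theorem~\ref{th:nonconv}.

\section{Conclusion}

We have shown that every rational exponent $\alpha\in(0,1)$ carries a spectrum of its own, namely $\Q\cap(0,c^*(\alpha)]$. At each of its points other than $c^*$, the 0-1 law holds just below, while the convergence law fails just above for computable $p$.

Computability cannot be dropped from Theorem~\ref{th:nonconv}. Indeed, take irrationals $c_j$ decreasing to a rational $c\in[0,c^*)$. Pass to a subsequence along which the limit probability of each sentence at $\mu=c_j\ln n$ is eventually constant. If $j(n)\to\infty$ slowly enough, then $\mu=c_{j(n)}\ln n$ satisfies (D) or (E), and the 0-1 law holds.

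Our classification does not cover the windows $\mu=q\ln n+O(\ln\ln n)$, $q\in\Q\cap(0,c^*]$. In particular, it does not decide the law for $\mu=q\ln n$ exactly. Each window contains a sequence that violates the law: by Theorem~\ref{th:thr} and continuity, one can choose $p$ in the window so that $\chi_q$ has probability $1/2$ for all large $n$. Inside a window, the expected number~\eqref{eq:tau} of realisations of a neutral configuration with marks can itself be of order $\ln n$. We therefore expect holes of a second level and a further arithmetic dichotomy, but we have not proved this.

It would also be interesting to describe the logarithmic spectrum for sentences of bounded quantifier depth, beginning with depth 4 and the exponents $1/2$ and $3/5$ that are central in~\cite{YZ}.

\end{document}
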